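\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\begin{document}
\title{Coverings by linearly many monochromatic cycles - a gap between cover and partition problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical problem in generalized Ramsey theory asks how many monochromatic paths or cycles are needed to partition, or just to cover, the vertex set of a complete graph whose edges are colored with $t$ colors. For partitions the answer was recently shown to be superlinear in $t$. For covers the best upper bound was $O(t\log t)$, and it remained possible that $t$ paths suffice, as Gy\'arf\'as conjectured in 1989. Here we determine the order of magnitude for covers and disprove this conjecture. Every $t$-colored $K_n$ can be covered by fewer than $3t$ monochromatic cycles, and by $2t$ if $n$ is large. On the other hand, there are $t$-colorings in which at least
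$$(1.7034\ldots-o(1))\,t$$
monochromatic paths are needed, and in which any $t$ monochromatic paths miss more than a tenth of the vertices.
\end{abstract}

\section{Introduction}

Suppose that the edges of $K_n$ are colored with $t$ colors. In a {\em partition problem} one looks for few vertex disjoint monochromatic subgraphs of a given kind that together contain all vertices. In a {\em cover problem} the subgraphs may intersect. For trees, a cover by $t$ pieces is given by the monochromatic stars at any vertex. For paths and cycles it is not obvious that the number of pieces can be bounded independently of $n$, and since 1991 the best general bounds for covers have come from theorems on partitions.

We show that for paths and cycles the two problems have answers of different orders of magnitude. Fewer than $3t$ monochromatic cycles always cover the vertices (Theorem \ref{three}), and $2t$ suffice for large $n$ (Theorem \ref{two}). The constant $2$ cannot be replaced by $1.7$, even for paths (Theorem \ref{lower}). The colorings that show this also give an upper bound in the problem of Gy\'arf\'as, S\'ark\"ozy and Selkow \cite{GSS} on the number of vertices covered by $s$ monochromatic paths.

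As usual in this area, single vertices and edges count as cycles. Since a cycle has a spanning path, our upper bounds also hold for paths and our lower bounds also hold for cycles.

\subsection{Path and cycle partitions}

Gerencs\'er and Gy\'arf\'as \cite{GG} observed that two monochromatic paths partition any $2$-colored $K_n$. Rado \cite{RA} proved that $t$ monochromatic paths partition any $t$-colored countably infinite complete graph. Gy\'arf\'as \cite{GY} conjectured the finite analogue of Rado's theorem, and Erd\H os, Gy\'arf\'as and Pyber \cite{EGP} conjectured the same for cycles. They proved that $O(t^2\log t)$ cycles suffice. For large $n$ this was improved by Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi.

\begin{theorem}\label{grss}(\cite{GRSS})
For $t\ge2$ and $n\ge n_0(t)$, every $t$-colored $K_n$ has a partition into at most $100t\log t$ monochromatic cycles.
\end{theorem}

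Pokrovskiy \cite{PO} proved the path conjecture for $t=3$ and showed that $t+1$ cycles may be needed for every $t\ge3$. Recently Li and Wang showed that no linear bound holds.

\begin{theorem}\label{lw}(\cite{LW})
There are arbitrarily large $t$-colored complete graphs in which every partition into monochromatic paths has at least $(1-o(1))t\log\log t$ paths.
\end{theorem}

Liu and Wu \cite{LIU} then found $4$-colorings with no partition into four monochromatic paths. The proofs in \cite{LW} and \cite{LIU} use the disjointness of the paths.

\subsection{Path and cycle covers}

Without disjointness, the conjecture of Gy\'arf\'as takes the following weaker form.

\begin{conjecture}\label{cov}(\cite{GY})
The vertices of every $t$-colored $K_n$ can be covered by $t$ monochromatic paths.
\end{conjecture}

It was proved in \cite{GY} that a number of paths depending only on $t$ is enough. To our knowledge Conjecture \ref{cov} has remained open, and no better general bounds were known for covers than Theorem \ref{grss} for large $n$ and $O(t^2\log t)$ for all $n$; see also the discussion in \cite{EM}. Our first result is a linear bound.

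\begin{theorem}\label{three}
The vertices of every $t$-colored $K_n$ can be covered by at most $3t-1$ monochromatic cycles.
\end{theorem}

The proof is short, so we give it here. It uses P\'osa's rotation lemma \cite{POS} in the form given by Brandt, Broersma, Diestel and Kriesell \cite{BBDK}, whose proof we include. Write $N[R]$ for the set consisting of $R$ and all neighbors of its vertices.

\begin{lemma}\label{posa}(\cite{BBDK}, \cite{POS})
Every graph with at least one edge has a nonempty set $R$ of non-isolated vertices such that $|N[R]|<3|R|$ and some cycle contains $N[R]$.
\end{lemma}

\noindent{\bf Proof.} Let $P=u\dots z$ be a longest path. If $x\dots y^-y\dots z$ is a path and $xy$ is an edge, a {\em rotation} replaces $y^-y$ by $xy$, giving a path from $y^-$ to $z$. Call a path {\em derived} if it arises from $P$ by zero or more rotations, and let $R$ be the set of first vertices of derived paths. Since $P$ is longest, $N[R]\subseteq V(P)$.

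Every edge removed by a rotation meets $R$. So if $y\in V(P)$ is neither in $R$ nor next to a vertex of $R$ on $P$, then $y$ has the same neighbors along every derived path as along $P$. Such a $y$ is not adjacent to any $x\in R$, for otherwise its predecessor on a derived path starting at $x$ would be in $R$. As $u\in R$ has only one neighbor along $P$, we get $|N[R]|\le3|R|-1$.

Let $w$ be the last vertex of $N[R]$ on $P$; note that $w\ne u$. A rotation leaves the part from $y$ to $z$ unchanged, and $y\in N[R]$. By induction, every derived path ends with the segment of $P$ from $w$ to $z$. Thus $w\notin R$, and $w$ is adjacent to some $x\in R$. On a derived path starting at $x$, the segment from $x$ to $w$ contains $N[R]$, and the edge $wx$ closes it to a cycle. \qed

\medskip
We remove such sets $R$ repeatedly, as Bonamy, Botler, Dross, Naia and Skokan \cite{BBDNS} did in their work on separating path systems, and then average over the vertices.

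\medskip
\noindent{\bf Proof of Theorem \ref{three}.} Assume $n\ge2$. Apply Lemma \ref{posa} to the graph of color $i$, record the set $N[R]$, delete $R$ from this graph, and repeat until no edge is left. Both ends of an edge lie in the set recorded when that edge disappears. The deleted sets are disjoint. Hence, if color $i$ appears at $n_i>0$ vertices, the recorded sets have total size less than $3n_i$.

Doing this separately for every color, we get a family $\mathcal W$ of sets, each contained in a monochromatic cycle, such that every edge lies within a member of $\mathcal W$ and
\begin{equation}\label{total}
\sum_{W\in\mathcal W}|W|<3\sum_i n_i\le3tn.
\end{equation}
Some vertex $v$ is therefore in fewer than $3t$ members of $\mathcal W$. These members cover $v$ and all its neighbors, that is, all vertices. \qed

\subsection{Covers in other colored graphs}

The family $\mathcal W$ exists in every edge colored graph with at least one edge. This gives linear bounds in three related problems.

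\begin{corollary}\label{other}
(a) If $n\ge2$ and the average number of colors at a vertex of an edge colored $K_n$ is $\rho$, then fewer than $3\rho$ monochromatic cycles cover its vertices.

(b) Every $t$-colored graph with independence number $\alpha$ can be covered by at most $(3t-1)\alpha$ monochromatic cycles.

(c) Every $t$-colored $K_{n,n}$ can be covered by at most $6t-1$ monochromatic cycles.
\end{corollary}

\noindent{\bf Proof.} For (a), we have $\sum_i n_i=\rho n$ in (\ref{total}). For (b), cover some vertex and all its neighbors by at most $3t-1$ cycles. Deleting these vertices lowers the independence number, and we use induction. For (c), the total size of $\mathcal W$ is less than $6tn$. So there are two vertices, one on each side, that together lie in fewer than $6t$ members. \qed

\medskip
The partition version of (a) was proposed by Conlon and Stein \cite{CS}; see \cite{BLM} for $\rho=3$. For (b), S\'ark\"ozy \cite{SA} gave a partition into $O((\alpha t)^2\log(\alpha t))$ cycles. In (c), a partition may need $\Omega(t\log t)$ paths \cite{LW}.

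\section{Covers of large complete graphs - how far from $t$ is the answer?}

For large $n$ a different argument improves Theorem \ref{three}. It does not use the Regularity Lemma.

\begin{theorem}\label{two}
For $n\ge n_0(t)$, the vertices of every $t$-colored $K_n$ can be covered by at most $2t$ monochromatic cycles.
\end{theorem}

Our lower bound concerns both Conjecture \ref{cov} and the following problem, which links that conjecture to the Ramsey number of paths.

\begin{problem}\label{sp}(\cite{GSS})
Given $1\le s\le t$, how many vertices of a $t$-colored $K_n$ can always be covered by $s$ monochromatic paths (or cycles)?
\end{problem}

Let $\omega=0.7034\ldots$ be the root of $\omega=e^{-\omega/2}$.

\begin{theorem}\label{lower}
For every $\varepsilon>0$ there are $\delta>0$ and $t_0$ such that, for every $t\ge t_0$ and every sufficiently large $n$, some $t$-coloring of $K_n$ has both of the following properties.

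(i) Any $s\le(1+\omega-\varepsilon)t$ monochromatic paths miss at least $\delta n$ vertices.

(ii) Any $s\le t$ monochromatic paths miss at least
$$\left(e^{-s/(2t)}-\frac{s}{2t}-\varepsilon\right)n$$
vertices.
\end{theorem}

Let $p(t)$ and $c(t)$ be the least numbers of monochromatic paths and cycles, respectively, that suffice to cover every sufficiently large $t$-colored complete graph.

\begin{corollary}\label{both}
As $t\to\infty$,
$$(1+\omega-o(1))t\le p(t)\le c(t)\le2t.$$
In particular, Conjecture \ref{cov} is false for every sufficiently large $t$.
\end{corollary}

To put part (ii) in context, recall a theorem of Erd\H os and Gallai \cite{EG}: for $\ell\ge3$, a graph with $u$ vertices and more than $(\ell-1)(u-1)/2$ edges has a cycle of length at least $\ell$. Applied to the most frequent color, it gives the following.

\begin{theorem}\label{eg}(\cite{EG})
If $u\ge3t$, every $t$-colored $K_u$ has a monochromatic cycle of length at least $u/t$.
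\end{theorem}

We may remove such cycles one after another. So for $s/t\to x\in(0,1]$, with $t$ large and $n$ much larger, the fraction of vertices in Problem \ref{sp} is asymptotically between
$$1-e^{-x}\qquad\mbox{and}\qquad1+\frac x2-e^{-x/2}.$$
The upper bound is strictly less than $x$, while $s$ monochromatic stars always cover a fraction $s/t$. For $s=t$ it is less than $0.9$, so Conjecture \ref{cov} is not even approximately true.

We have not determined the best constant in Corollary \ref{both}, nor the first $t$ for which Conjecture \ref{cov} fails.

\begin{problem}
Is $c(t)=(1+\omega+o(1))t$? Does Theorem \ref{two} hold for every $n$?
\end{problem}

\section{Colorings that need many monochromatic paths}

Here we prove Theorem \ref{lower}. We label the vertices by injections and separate the components of each main color by recoloring a few edges. This device is due to Li and Wang \cite{LW}, who use it on linearly ordered blocks of equal size. We arrange the blocks in many levels of decreasing size, with a quasirandom tournament on each level. Roughly, the lower levels force a cover to spend about $t$ paths on a single block, and the half of the top level that these paths miss costs $\omega t$ more.

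\medskip
\noindent{\bf Parameters.} Assume $\varepsilon<1$. Choose $0<\xi\le\varepsilon/100$ with $1/\xi$ an integer, and set $\gamma=e^{-2/\xi}$ and $h=\lceil8/\gamma\rceil$. Let $m\equiv3\pmod4$ be a prime, large in terms of $\xi$, and set $M=hm$. Let $t$ be large in terms of all these. Set $q=\lfloor(1-\xi)t\rfloor$ and take a prime $p$ between $\xi t/4$ and $\xi t/2$. Then $q+(p+1)+M^3\le t$, and for $s\le(1+\omega)t$ we have
\begin{equation}\label{par}
\frac sq\le\frac st+2\xi\le2,\qquad\frac{24}{\xi m}+\frac{M^2}q\le\frac\gamma4\le\xi.
\end{equation}

Define a tournament on a set $J=J_0\cup\dots\cup J_{h-1}$ of $M$ indices, where each {\em level} $J_\ell$ has size $m$. Arcs between levels go from $J_\ell$ to $J_{\ell'}$ for $\ell<\ell'$. Each level induces the Paley tournament on $\mathbb Z_m$, in which $j\to k$ if $k-j$ is a nonzero square. In the Paley tournament all in-degrees and out-degrees are $(m-1)/2$, and any two vertices have $(m-3)/4$ common out-neighbors. So for $j,j'\in J_0$ there are at most $(m+1)/4$ indices $k$ with $j\to k\to j'$.

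\medskip
\noindent{\bf The coloring.} Let $N$ be a large multiple of $\xi^{-h}p^2q!$. The vertex set is the union of disjoint blocks $B_k$, $k\in J$, where $|B_k|=\xi^\ell N$ for $k\in J_\ell$. Let $n$ be its size. Label each vertex $a$ by an injection $f_a:J\to\{1,\dots,q\}$, using all injections equally often within each block.

Split each block into $p^2$ equal parts, identified with the points of the affine plane of order $p$. Color an edge between two parts of a block by the direction of the line through them, and give the edges inside the parts one fixed direction. The same $p+1$ colors are used in all blocks.

Now let $u\in B_j$ and $a\in B_k$, where $j\to k$, and set $i=f_a(j)$. If $i$ is not a value of $f_u$, then $ua$ gets the {\em main color} $i$. Otherwise $i=f_u(j')$ for a unique $j'$, and $ua$ gets the color $(j,k,j')$. At most $q+(p+1)+M^3\le t$ colors are used.

\medskip
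\noindent{\bf The monochromatic paths.} Call a monochromatic path {\em main} if it has an edge of a main color, and {\em auxiliary} otherwise. A path colored by a direction, or a one-vertex path, covers at most a fraction $1/p$ of one block. Along a path of color $(j,k,j')$, the values $f_u(j')$ for $u\in B_j$ and $f_a(j)$ for $a\in B_k$ are all equal. Such a path covers at most a fraction $1/q$ of each of these two blocks. Since $2/q\le1/p$, every auxiliary path $P$ satisfies
\begin{equation}\label{aux}
\sum_{k\in J}\frac{|V(P)\cap B_k|}{|B_k|}\le\frac1p.
\end{equation}

Every edge of main color $i$ joins, for some $j$, the sets
$$L_{j,i}=\{u\in B_j:\ i\notin f_u(J)\},\qquad S_{j,i}=\Big\{a\in\bigcup_{k:\,j\to k}B_k:\ f_a(j)=i\Big\}.$$
For fixed $i$ these $2M$ sets are pairwise disjoint, since the labels are injective. Thus a main path alternates between $L_{j,i}$ and $S_{j,i}$ for a single pair $(j,i)$, and we say that it {\em belongs to} $j$. The number of its vertices in $B_j$ is at most
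\begin{equation}\label{cap}
|S_{j,i}|+1\le\left(\frac12+\frac\xi{1-\xi}\right)\frac{m|B_j|}q+1\le\left(\frac12+2\xi\right)\frac{m|B_j|}q.
\end{equation}

Fix $s\le(1+\omega)t$ monochromatic paths. Let $qy_j$ be the number of main paths belonging to $j$, so $\sum_jy_j\le s/q\le2$. Set
$$\pi_k=\prod_{j:\,j\to k}\max\{0,1-y_j\}.$$
For a subset $F$ of one level, let $u(F)$ be the fraction of $\bigcup_{k\in F}B_k$ that the paths miss.

\begin{claim}\label{basic}
If $F$ lies in one level and $|F|\ge m/3$, then
$$u(F)\ge\frac1{|F|}\sum_{k\in F}\pi_k-\left(\frac12+2\xi\right)\frac m{|F|}\sum_{k\in F}y_k-\frac\gamma4.$$
\end{claim}

\noindent{\bf Proof.} Let $C_j$ be the set of colors of the paths belonging to $j$. Fix $k\in F$. A uniformly random function $f:J\to\{1,\dots,q\}$ has $f(j)\notin C_j$ for all $j\to k$ with probability at least $\pi_k$. It fails to be injective with probability at most $M^2/q$. So at least a fraction $\pi_k-M^2/q$ of the vertices $a\in B_k$ have $f_a(j)\notin C_j$ for all $j\to k$.

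These vertices can be covered only by paths belonging to $k$ or by auxiliary paths. By (\ref{cap}), the former cover at most a fraction $(\frac12+2\xi)my_k$ of $B_k$. By (\ref{aux}), the fractions covered by the latter, summed over all blocks, are at most $s/p\le8/\xi$. Average over $k\in F$ and use (\ref{par}). \qed

\medskip
Call $j$ {\em big} if $y_j>\xi$, and {\em small} otherwise. At most $2/\xi$ indices are big.

\begin{claim}\label{top}
Let $F\subseteq J_0$ be a set of at least $m/3$ small indices such that every $j\in J$ has at most $(\frac12+\xi)|F|$ out-neighbors in $F$. Let $F^*$ consist of $F$ and all indices with an out-neighbor in $F$. If $\sum_{j\in F^*}y_j\le\tau\le2$, then
$$u(F)\ge e^{-\tau/2}-\frac{m\tau}{2|F|}-16\xi.$$
\end{claim}

\noindent{\bf Proof.} Let $y$ and $b$ be the sums of $y_j$ over the small and the big indices of $F^*$, respectively, so $y+b\le\tau$. Two products of numbers in $[0,1]$ differ by at most the sum of the absolute differences of corresponding factors. In $\pi_k$, compare the factor of a small $j$ with $e^{-y_j}$; the difference is at most $y_j^2/2\le\xi y_j/2$. Compare the factor of a big $j$ with $1$. This gives
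$$\pi_k\ge\exp\Big(-\sum_{j\to k,\ j\ {\rm small}}y_j\Big)-\sum_{j\to k,\ j\ {\rm big}}y_j-\xi.$$
By convexity of the exponential function and the assumption on out-neighbors,
$$\frac1{|F|}\sum_{k\in F}\pi_k\ge e^{-(1/2+\xi)y}-\left(\frac12+\xi\right)b-\xi\ge e^{-y/2}-\frac b2-3\xi.$$
Also $\sum_{k\in F}y_k\le y\le2$ and $1\le m/|F|\le3$. Claim \ref{basic} now gives
$$u(F)\ge e^{-y/2}-\frac b2-\frac{my}{2|F|}-16\xi\ge e^{-\tau/2}-\frac{m\tau}{2|F|}-16\xi,$$
as required. \qed

\medskip
For part (ii), let $F$ be the set of small indices in $J_0$. Then $|F|\ge m-2/\xi\ge m/(1+\xi)$, and Claim \ref{top} applies with $\tau=s/t+2\xi$. It gives $u(F)\ge e^{-s/(2t)}-s/(2t)-19\xi$. Since $n\le mN/(1-\xi)$, the blocks indexed by $F$ contain at least $(1-2\xi)n$ vertices. So the paths miss at least $(e^{-s/(2t)}-s/(2t)-21\xi)n$ vertices.

For part (i), let $s\le(1+\omega-\varepsilon)t$. We find a set $F$ with $u(F)\ge\gamma/2$.

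\medskip
\noindent{\bf Case 1:} $y_j\le1-\xi$ for every $j$. Then $1-y_j\ge e^{-y_j/(1-y_j)}\ge e^{-y_j/\xi}$, so $\pi_k\ge\gamma$ for every $k$. Some level $F=J_\ell$ has $\sum_{k\in F}y_k\le2/h\le\gamma/4$. Claim \ref{basic} gives $u(F)\ge\gamma/2$.

\medskip
\noindent{\bf Case 2:} $y_j>1-\xi$ for some $j$. If $j\in J_0$, set $j'=j$; otherwise take any $j'\in J_0$. Let $F\subseteq J_0$ be the set of small in-neighbors of $j'$. Then $|F|\ge(m-1)/2-2/\xi$, so $m/(2|F|)\le1+\xi$. Every index has at most $(m+1)/4\le(\frac12+\xi)|F|$ out-neighbors in $F$. Moreover $j\notin F^*$, and therefore
$$\sum_{k\in F^*}y_k\le\frac sq-(1-\xi)\le\omega-\varepsilon+3\xi\le\omega-\frac\varepsilon2.$$
Apply Claim \ref{top} with $\tau=\omega-\varepsilon/2$. Since $e^{-\tau/2}\ge e^{-\omega/2}=\omega$, we get
$$u(F)\ge\omega-(1+\xi)\tau-16\xi\ge\frac\varepsilon2-17\xi\ge\frac\gamma2.$$

In both cases the paths miss a fraction $\gamma/2$ of some block, and hence at least $\gamma\xi^hn/(2M)$ vertices. Set $\delta=\gamma\xi^h/(4M)$, which depends only on $\varepsilon$.

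Finally, the orders of our colorings form an arithmetic progression whose difference depends only on $\varepsilon$ and $t$. Every other large order is obtained by deleting a bounded number of vertices. This creates no new paths, and both estimates leave room for the loss. Theorem \ref{lower} is proved. \qed

\section{Covering large $t$-colored complete graphs by $2t$ cycles}

Here we prove Theorem \ref{two}. Fix $t$ and a $t$-coloring of $K_n$ with vertex set $V$, where $n$ is large. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $t$. Set
$$\theta=\frac1{8t},\qquad\eta=\frac\theta{3t^2},\qquad K=\frac4\eta.$$
Let $d_i(a)$ be the degree of $a$ in color $i$. If the edge $av$ has color $i$, set $w(a,v)=1/d_i(a)$. Also set $w(a,a)=0$. Think of $w(a,v)$ as the share of a cycle needed to cover $a$ in the color of $av$. These shares will add up to less than $t$, and rounding up in each color accounts for the other $t$ cycles.

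\begin{lemma}\label{root}
There is a monochromatic cycle whose vertex set $Z$ has size $\Omega(n)$ and satisfies $\sum_{a\notin Z}w(a,v)\le t-\theta$ for every $v\in Z$.
\end{lemma}

\noindent{\bf Proof.} The sum $\sum_vw(a,v)$ is the number of colors at $a$. So the average of $w(v)=\sum_aw(a,v)$ is at most $t$. Let $U=\{v:w(v)\le t+2\theta\}$ and $U'=\{v:w(v)\le t-\theta\}$.

If $|U|\ge n/2$, Theorem \ref{eg} gives a monochromatic cycle on a set $Z\subseteq U$ with $|Z|\ge4\theta n$. For $v\in Z$, the vertices of $Z$ contribute at least $(|Z|-1)/n\ge3\theta$ to $w(v)$, so $Z$ is as required. If $|U|<n/2$, then
$$0\ge\sum_v(w(v)-t)\ge2\theta\cdot\frac n2-\theta\cdot\frac n2-t|U'|.$$
Thus $|U'|\ge\theta n/(2t)$, and we apply Theorem \ref{eg} inside $U'$. \qed

\medskip
Given $B\subseteq Z$, call color $i$ {\em heavy} at a vertex $a\notin Z$ if at least $\eta|B|$ edges from $a$ to $B$ have color $i$. The next lemma is a finite version of the choice of a maximal set of colors in Rado's proof (\cite{RA}, see also \cite{GSS}). Similar nested neighborhoods are used in \cite{CS}.

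\begin{lemma}\label{hubs}
There are a set $B\subseteq Z$ of size $\Omega(n)$ and a set $I$ of colors with the following properties. For each $i\in I$ there is a set $H_i\subseteq V\setminus Z$ of $K$ vertices such that all edges between $H_i$ and $B$ have color $i$. Each color outside $I$ is heavy at only $O(1)$ vertices.
\end{lemma}

\noindent{\bf Proof.} Start with $B=Z$ and $I=\emptyset$. Suppose that a color $i\notin I$ is heavy at all vertices of a set $Y\subseteq V\setminus Z$ of size $2K/\eta$. At least $2K|B|$ edges between $Y$ and $B$ have color $i$. So at least $K|B|/|Y|=\eta|B|/2$ vertices of $B$ have $K$ or more neighbors in $Y$ in this color. At least a fraction $2^{-|Y|}$ of these vertices share a set $H_i$ of $K$ such neighbors. Replace $B$ by the vertices sharing $H_i$, and add $i$ to $I$. The sets chosen earlier keep their property, and the process stops after at most $t$ steps. \qed

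\medskip
The third lemma turns a degree condition into a cover by boundedly many paths. Its proof uses rotations of a system of disjoint paths; see \cite{CDG} for other uses of such rotations.

\begin{lemma}\label{forest}
Let $\mu>0$, and let $D=\{a_1,\dots,a_k\}$ be a set of $k$ vertices in a graph of order at most $n$. Suppose that $a_j$ has degree at least $j+\mu$ for every $j$. Then $D$ can be covered by at most $n/\mu$ vertex disjoint paths with all their ends in $D$.
\end{lemma}

\noindent{\bf Proof.} Consider the systems of disjoint paths that cover $D$ and have all ends in $D$; the single vertices of $D$ form one. Choose a system with the fewest paths, and subject to this with the fewest vertices. Subject to both, maximize the sum of the indices of the ends, counting a one-vertex path twice. Orient each path.

Let $x=a_j$ be the first vertex of a path, and let $y$ be a neighbor of $x$ that lies on the system. Then $y$ is not the first vertex of another path, or two paths could be joined. So $y$ has a predecessor $y^-$. Replace the edge $y^-y$ by $xy$. Whether or not $x$ and $y$ are on the same path, we get the same number of disjoint paths on the same vertices, with one occurrence of $x$ as an end replaced by $y^-$. If $y^-\notin D$, we can shorten its path from this end until it ends in $D$, contrary to the second condition. The third condition now shows that $y^-\in\{a_1,\dots,a_j\}$.

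Different vertices have different predecessors. So $x$ has at most $j$ neighbors on the system, and at least $\mu$ outside it. The first vertices of two paths have no common neighbor outside the system, or these paths could be joined. Hence there are at most $n/\mu$ paths. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{two}.} Take $Z$, $B$, $I$ and the sets $H_i$ from Lemmas \ref{root} and \ref{hubs}. One cycle covers $Z$, so it remains to cover $V\setminus Z$ by $2t-1$ cycles.

Let $X\subseteq V\setminus Z$ consist of all the sets $H_i$ and all vertices at which some color outside $I$ is heavy. Then $|X|=O(1)$. By the pigeonhole principle there are a set $B'\subseteq B$ of size at least $t^{-|X|}|B|$ and a partition $X=X_1\cup\dots\cup X_t$, with empty parts allowed, such that all edges between $X_i$ and $B'$ have color $i$. Note that $H_i\subseteq X_i$ for $i\in I$.

Set $A=V\setminus(Z\cup X)$. For $a\in A$, choose among the colors heavy at $a$ a color $i$ with the largest $d_i(a)$. Put $a$ in $A_i$ and write $d(a)=d_i(a)$. Then $d(a)\ge\eta|B|$, and $A_i=\emptyset$ for $i\notin I$. At least $(1-t\eta)|B|$ vertices $v\in B$ are joined to $a$ in a color heavy at $a$, and each of them has $w(a,v)\ge1/d(a)$. Averaging the bound of Lemma \ref{root} over $v\in B$ gives
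$$\sum_{a\in A}\frac1{d(a)}\le\frac{t-\theta}{1-t\eta}<(1-\eta)t,$$
where the last inequality holds because $t(t+1)\eta<\theta$. Set
$$x_i=\sum_{a\in A_i}\frac1{d(a)},\qquad k_i=\left\lfloor\frac{x_i}{1-\eta}\right\rfloor+1.$$
Then $\sum_ik_i\le2t-1$, so the following claim finishes the proof.

\begin{claim}
For each color $i$, at most $k_i$ cycles of color $i$ cover $A_i\cup X_i$.
\end{claim}

If $i\notin I$, one cycle alternating between $X_i$ and $B'$ is enough. Let $i\in I$. From now on all edges, degrees and neighbors are taken in color $i$.

First we reserve vertices for connections. Put each vertex of $B$ in a set $R$ independently with probability $\eta^2/4$. By the Chernoff bound and a union bound, there is an outcome in which $|R|\le\eta^2|B|/3$, $|R\cap B'|=\Omega(n)$, and every vertex of $A_i$ has at least $\eta^3|B|/6\ge\eta|R|/2$ neighbors in $R$.

List $A_i$ in nondecreasing order of $d(a)$, and deal its vertices cyclically into $k_i$ classes. If $a$ is the $j$-th member of its class, at least $(j-1)k_i$ vertices precede it in the list. Hence
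$$\frac{(j-1)k_i}{d(a)}\le x_i\le(1-\eta)k_i,$$
and so $d(a)\ge j-1+\eta d(a)\ge j-1+\eta^2|B|$. After $R\cup X$ is deleted, $a$ still has degree at least $j+\eta^2|B|/2$. By Lemma \ref{forest}, each class $D$ can be covered by $O(1)$ disjoint paths that avoid $R\cup X$ and have their ends in $D$.

We join these paths into one cycle containing $D\cup X_i$. Since different cycles may intersect, each class is treated on its own. Only $O(1)$ vertices of $R$ will be used.

As long as there are at least $K$ paths, take one end from each of $K$ of them. The neighborhoods of these ends in $R$ have total size at least $K\eta|R|/2=2|R|$. So two of the ends have an unused common neighbor in $R$, and we join their paths through it. Eventually at most $K-1$ paths remain, all with ends in $D$.

If $X_i\setminus H_i$ is nonempty, connect its vertices into one more path using unused vertices of $R\cap B'$. Every end of every path now has $\Omega(n)$ neighbors in $R$. Extend each path at both ends by distinct unused vertices of $R$. Then add unused vertices of $R$ as one-vertex paths until there are exactly $K$ paths. These paths are disjoint, avoid $H_i$, and have all their ends in $B$. Every vertex of $H_i$ is adjacent to all of $B$, so the $K$ vertices of $H_i$ join the paths into a single cycle. This cycle contains $D\cup X_i$, which proves the claim and Theorem \ref{two}. \qed

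\end{document}
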